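\documentclass[11pt,draftclsnofoot,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Cellular Interference Alignment: The Exact One-Shot Degrees of Freedom Beyond Two Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uplink of a hexagonal cellular network in which users have $M$ antennas, omni-directional base-stations have $N$ antennas, and neighboring base-stations share decoded messages. Ntranos, Maddah-Ali and Caire proved that the best one-shot linear scheme for $M=N=2$ has $3/4$ degrees of freedom (DoFs) per cell. We determine the optimum for every $M=N$, and more generally for $M\le N\le 3\lceil M/2\rceil$. With $L=M+N$, it is $L/5$ if $5$ divides $L$, and $L/5-1/(5P)$ otherwise, where $P=L,\,L+1,\,L-1,\,L$ for $L\equiv1,2,3,4 \pmod 5$. The same formula holds for $M\le N\le \frac{3+\sqrt5}{2}M-C_0$, where $C_0$ is an absolute constant, and the ratio $\frac{3+\sqrt5}{2}$ cannot be increased. For $N\ge 29M/8$ the optimum is $\min\{M,N/4\}$.
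\end{abstract}

\section{Introduction}

Interference alignment \cite{mmk08,cj08} offers large gains when signals can be coded over many channel dimensions. With a constant MIMO channel and no symbol extension, much less is possible: the zero-forcing equations cannot outnumber the beamforming variables \cite{yetis,rll,bct}, so the degrees of freedom (DoFs) per user tend to zero in a large fully connected network. This obstacle disappears when each receiver has a bounded number of interferers \cite{gg}. The count is only a necessary condition, however. With several streams per user, a system that passes it may have no solution.

Ntranos, Maddah-Ali and Caire \cite{nmc1,nmc2} introduced a cellular model in which interference is local and base-stations pass decoded messages to their neighbors. For omni-directional cells they showed in \cite{nmc2} that $3/4$ DoFs per cell is optimal for $2\times2$ links, and they achieved $1$ and $7/6$ for $2\times3$ and $2\times4$ links, without a converse. For $M\times M$ links their construction scales to $3M/8$ when $M$ is even. Their linear programming converse gives $7/6$ for $M=3$, $19/12$ for $M=4$, and at most $2M/5$ in general. This leaves the question: \emph{what is the optimum for a given number of antennas, and when is it decided by counting?}

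We answer it for all $M\times M$ networks and for a wide range of asymmetric ones. Throughout the paper we write
\[
L=M+N=5a+r,\qquad 0\le r\le4,
\]
and define
\begin{equation}\label{F}
F(L)=\begin{cases} L/5, & r=0,\\ L/5-1/(5P), & r\neq0,\end{cases}
\qquad
P=\begin{cases} L, & r=1,4,\\ L+1, & r=2,\\ L-1, & r=3.\end{cases}
\end{equation}
We show that $F(L)$ is always an upper bound. It is attained for $M\le N\le3\lceil M/2\rceil$, and also for $M\le N\le\tau M-C_0$, where $\tau=(3+\sqrt5)/2$ and $C_0$ is an absolute constant. The ratio $\tau$ is best possible. We also find the optimum for $N\ge29M/8$. The cases that remain open are described in Section~\ref{sec:conc}.

The upper bound $F(L)$ comes from the triangle decomposition of \cite{nmc2}, with the best multiplier. The main work is achievability. For $r\ne0$ the cells must carry unequal numbers of streams, and essentially no beamforming variable may be wasted. We start from the Jacobian test of \cite{bct,rlw,gbs} and use two ideas from the representation theory of quivers: Schofield's stratification of homomorphisms by rank \cite{schofield}, and the reflections of Bernstein, Gelfand and Ponomarev \cite{bgp}. We prove the elementary versions that we need. For equal numbers of streams, the threshold $\tau$ and a sequence of exceptional ratios beyond it are familiar from the fully connected four-user channel \cite{ly,wsj}. The corresponding feasibility statement for Kronecker quivers is in \cite{reineke}.

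Section~\ref{sec:model} gives the model. Section~\ref{sec:main} treats symmetric and nearly symmetric links, and Section~\ref{sec:asym} treats larger antenna ratios.

\section{Cellular Model}\label{sec:model}

\subsection{Interference Graph}

We use the model of \cite{nmc2}. Let $\omega=e^{2\pi \mathrm{i}/3}$. The set $\cV$ of cells consists of the points $v\in\ZZ[\omega]$ with $|\mathrm{Re}\,v|\le\rho$ and $|\mathrm{Im}\,v|\le\sqrt3\rho/2$. In the graph $\cG(\cV,\cE)$, cells at distance one are adjacent. In the infinite lattice, each edge lies in one of the triangles $\{v,v+\omega,v+\omega+1\}$ and each cell lies in three. The same holds in $\cG$ with $O(\sqrt{|\cV|})$ exceptions.

Each cell has one transmitter with $M$ antennas and one receiver with $N$ antennas. Receiver $u$ hears transmitter $v$ through $H_{uv}\in\CC^{N\times M}$ if $u=v$ or if $u,v$ are adjacent. The entries of these matrices are independent, have densities on $\CC$, and stay fixed.

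\subsection{Network Interference Cancellation}

The receivers decode in a total order $\pi$, and each cancels the signals of its earlier neighbors. Thus only later neighbors interfere. Our schemes use the left-to-right, top-down order $\pi^*$ of \cite{nmc2}, in which the later neighbors of $v$ are $v+1$, $v-\omega$ and $v-1-\omega$.

\subsection{Problem Statement}

A \emph{one-shot linear scheme} with $d_v$ streams in cell $v$ consists of matrices $V_v\in\CC^{M\times d_v}$ and $U_v\in\CC^{N\times d_v}$ of full column rank such that
\begin{equation}\label{zf}
U_u^{\rm H}H_{uv}V_v=0\quad\text{whenever $v$ is a later neighbor of $u$,}
\end{equation}
and every $U_v^{\rm H}H_{vv}V_v$ is invertible. The last condition holds almost surely if we choose the matrices using only the cross channels. The average DoFs are $d_{\cG,\pi}=|\cV|^{-1}\sum_v d_v$. Let $D(M,N)$ be the upper limit, as $\rho\to\infty$, of the largest value that is achievable almost surely with some order $\pi$. Transposing the channels and reversing the order gives $D(M,N)=D(N,M)$, so we assume $M\le N$.

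It is convenient to pose the linearization of \eqref{zf} on an arbitrary graph.

\begin{defn}[System]
A \emph{system} is a finite bipartite graph, with transmitters $j$ and receivers $i$, together with integers $s_v,c_v\ge0$ at each vertex $v$. Given $A_e\in\CC^{s_i\times c_j}$ and $B_e\in\CC^{c_i\times s_j}$ for each edge $e=ij$, define the linear map
\[
\Phi(X,Y)=(A_eX_j+Y_iB_e)_{e=ij},\qquad X_j\in\CC^{c_j\times s_j},\quad Y_i\in\CC^{s_i\times c_i}.
\]
The system is \emph{solvable} if $\Phi$ is onto for some, and hence for generic, $(A,B)$. We put
\[
\iota=\sum_v s_vc_v-\sum_{e=ij}s_is_j,\qquad \kappa_i=\sum_{j\sim i}s_j-c_i .
\]
\end{defn}

Transposition shows that solvability does not change if the two sides exchange roles. The system of a network has one transmitter and one receiver for each cell, and one edge for each equation \eqref{zf}. The transmitter of cell $v$ has $(s,c)=(d_v,M-d_v)$, and its receiver has $(s,c)=(d_v,N-d_v)$. Then $\iota$ is the number of variables minus the number of equations, and $\kappa_i$ is the number of dimensions that must be saved by alignment at receiver $i$.

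\begin{lemma}[see \cite{bct,rlw,gbs}]\label{lem:lin}
If the system of a network is solvable, then \eqref{zf} has a solution for all cross channels. Otherwise it almost surely has none.
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:lin}. \end{IEEEproof}

A network has finitely many orders and stream allocations, so our converses also hold when these are chosen as functions of the channels.

\section{Cellular Interference Alignment: $M\le N\le3\lceil M/2\rceil$}\label{sec:main}

\begin{thm}[Achievability]\label{thm:ach}
Let $M\le N\le3\lceil M/2\rceil$. Every $M\times N$ cellular network $\cG$ has a one-shot linear scheme with $d_{\cG,\pi^*}\ge F(M+N)$.
\end{thm}

\begin{thm}[Converse]\label{thm:conv}
For all $M$ and $N$ and every order $\pi$, every one-shot linear scheme satisfies $d_{\cG,\pi}\le F(M+N)+O(L/\sqrt{|\cV|})$.
\end{thm}

\begin{remark}
In particular $D(M,M)=F(2M)$ for every $M$. The first values are
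\[
\begin{array}{c|cccccccc}
M&1&2&3&4&5&6&7&8\\ \hline
D(M,M)&1/3&3/4&7/6&11/7&2&31/13&39/14&51/16
\end{array}
\]
Since $F(5)=1$ and $F(6)=7/6$, Theorem~\ref{thm:conv} also shows that the $2\times3$ and $2\times4$ schemes of \cite{nmc2} are optimal.
\end{remark}

\subsection{Achievability (Proof of Theorem~\ref{thm:ach})}

We first reduce solvability to a family of inequalities. For a fixed stream allocation and fixed $L$, these inequalities are affine in $M$. It will therefore be enough to verify them at the two ends of the range, and the two ends are symmetric.

\subsubsection{A Test for Solvability}

\begin{lemma}\label{lem:rank}
Call an integer vector $(k_v)$ admissible if $0\le k_v\le\min\{s_v,c_v\}$ for all $v$, and $k_i\le\sum_{j\sim i}k_j$ at every receiver with $\kappa_i\ge0$. A system is solvable if every admissible vector satisfies
\begin{equation}\label{rank}
\sum_{e=ij}(s_i-k_i)(s_j-k_j)\le\sum_v(s_v-k_v)(c_v-k_v).
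\end{equation}
\end{lemma}
\begin{IEEEproof}
Take $(A,B)$ generic, and partition $\ker\Phi$ according to the ranks $k_j$ of $X_j$ and $k_i$ of $Y_i$. If $\kappa_i\ge0$, the block row $[B_e]_{e\ni i}$ has full row rank. The equation $Y_i[B_e]_{e\ni i}=-[A_eX_j]_{e\ni i}$ then gives $k_i\le\sum_{j\sim i} k_j$. So only admissible vectors occur.

The pairs $(X,Y)$ with rank vector $k$ form a variety of dimension $\sum_v[s_vc_v-(s_v-k_v)(c_v-k_v)]$. Fix such a pair. The image of $(A_e,B_e)\mapsto A_eX_j+Y_iB_e$ is spanned by the matrices with rows in the row space of $X_j$ and those with columns in the column space of $Y_i$. Hence the equation on $e$ imposes $s_is_j-(s_i-k_i)(s_j-k_j)$ independent linear conditions on $(A_e,B_e)$. By \eqref{rank}, the variety of solutions $(A,B,X,Y)$ with rank vector $k$ has dimension at most $\iota$ plus the dimension of the space of all $(A,B)$. Its generic fiber is therefore empty or of dimension at most $\iota$. Thus $\dim\ker\Phi\le\iota$, and $\Phi$ is onto.
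\end{IEEEproof}

Putting $z_v=s_v-k_v$, we see that the following condition is sufficient:
\begin{equation}\label{H}
\sum_{e=ij}z_iz_j\le\sum_v z_v(z_v+c_v-s_v)\qquad\text{for all integers }0\le z_v\le s_v .
\end{equation}
We verify it by dividing the equations on each edge between its two ends. A \emph{flow} is a family of real numbers $f_e$ whose sum is $s_jc_j$ at each transmitter $j$ and $s_i\kappa_i$ at each receiver $i$. The numbers $\bar f_e=s_is_j-f_e$ then have sum $s_ic_i$ at receiver $i$.

\begin{lemma}\label{lem:flow}
Suppose that $|s_i-s_j|\le1$ on every edge, and that a flow satisfies $f_e,\bar f_e\ge0$ and
\begin{equation}\label{vertex}
\sum_{e\ni v}\min\Big\{\binom{s_v}{2},f_e,\bar f_e\Big\}\ge 2\binom{s_v}{2}\qquad\text{for all }v.
\end{equation}
Then \eqref{H} holds.
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:flow}. \end{IEEEproof}

\subsubsection{The Stream Allocation}\label{sec:alloc}

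Give the cell $n_1+n_2\omega$ the label $t=2n_1-n_2$. Under $\pi^*$, a receiver $R_t$ with label $t$ is interfered with by transmitters
\[
T_{t-1},\quad T_{t+1},\quad T_{t+2}.
\]
A cell with label $t$ gets $d_t=a+x_t$ streams. If $r=0$, we take $x_t=0$. Otherwise $x$ is the periodic binary sequence whose period consists of $a$ copies of $\mathsf w$ followed by one copy of $\mathsf w'$:
\[
\begin{array}{c|cc|cc}
r&\mathsf w&\mathsf w'&\psi\text{ on }\mathsf w&\psi\text{ on }\mathsf w'\\ \hline
1&00100&0&0,0,+,0,-&-\\
2&10100&100&+,0,0,0,-&0,0,-\\
3&01011&01&-,0,0,0,+&-,0\\
4&01111&0111&-,0,+,0,0&-,0,0,0
\end{array}
\]
The period has length $P$ and contains $(rP-1)/5$ ones, so the mean of $d_t$ is $F(L)$. Some shift of the sequence therefore has average at least $F(L)$ over $\cV$.

To avoid the boundary, embed $\cG$ in a large torus $\ZZ[\omega]/b\ZZ[\omega]$, where $b$ is a multiple of the period. Join the receiver of each cell $v$ to the transmitters of $v+1$, $v-\omega$ and $v-1-\omega$. This gives a $3$-regular system, which we call the \emph{periodic system}. The equations of the network are a subset of its equations, so by Lemma~\ref{lem:lin} it suffices to show that the periodic system is solvable. All data and flows on it will be periodic functions of the labels.

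Let $r\ne0$. The last two columns of the table list $\psi_t=x_{t-1}+2x_t+x_{t+1}+x_{t+2}-r\in\{0,\pm1\}$. The sum of a flow at $R_t$ must exceed its sum at $T_t$ by
\begin{equation}\label{Delta}
\Delta_t=d_t(d_{t-1}+d_t+d_{t+1}+d_{t+2}-N)-d_t(M-d_t)=d_t\psi_t .
\end{equation}
The sign $+$ occurs only where $x_t=1$, and $-$ only where $x_t=0$. Hence the nonzero values of $\Delta_t$ in a period are, in cyclic order, $a$ copies of the pair $(a+1,-a)$ followed by one $-a$. Their sum is zero. We can thus write $\Delta_t=\Gamma_t-\Gamma_{t-1}$, where $\Gamma$ is periodic and, ignoring repetitions, runs through the cycle
\begin{equation}\label{Gamma}
0,\ a+1,\ 1,\ a+2,\ 2,\ \dots,\ 2a,\ a,\ 0 .
\end{equation}

\subsubsection{The Case $M=2a+1$}

\begin{lemma}\label{lem:end}
If $r\ne0$ and $M=2a+1\le N$, the periodic system satisfies \eqref{H}.
\end{lemma}
\begin{IEEEproof}
Let $h=\binom{a+1}{2}$. A flow must have sum $2h$ at each transmitter and $2h+\Delta_t$ at $R_t$.

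Suppose first that $a\neq1$. We choose periodic numbers $\beta_t\in[0,h]$ with
\begin{equation}\label{beta}
\beta_t+\beta_{t+1}\ge\Gamma_t-h,\qquad \beta_t+\beta_{t+1}+\beta_{t+2}\le\Gamma_t .
\end{equation}
For $a=0$ and $a\ge3$ we have $2a\le h$, so $\beta=0$ works. For $a=2$ we have $h=3$, and the cycle \eqref{Gamma} is $0,3,1,4,2,0$. Put $\beta_t=1/2$ if $\Gamma_t=4$ or $\Gamma_{t-1}=4$, and $\beta_t=0$ otherwise. The first inequality holds, and so does the second when $\Gamma_t\ge2$. If $\Gamma_t=1$ then $\beta_t=0$, and if $\Gamma_t=0$ then all three terms vanish. This proves \eqref{beta}. Now set
\begin{align*}
f(T_{t-1},R_t)&=h-\beta_{t-1},\\
f(T_{t+1},R_t)&=h-\Gamma_{t-1}+\beta_{t-1}+\beta_t+\beta_{t+1},\\
f(T_{t+2},R_t)&=\Gamma_t-\beta_t-\beta_{t+1}.
\end{align*}
These numbers have the required sums, and they lie in $[0,h]$ by \eqref{beta}.

We check \eqref{vertex}. At a vertex with $a+1$ streams, $\bar f_e\ge h\ge f_e$, so the left side is $\sum f_e\ge2h$. At a vertex with $a$ streams,
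\[
\bar f_e\ge\binom a2,\qquad f_e\le\binom a2+a,\qquad \sum f_e\ge 2h-a=2\binom a2+a .
\]
If two of the $f_e$ are at least $\binom a2$, then \eqref{vertex} holds. Otherwise truncation at $\binom a2$ changes at most one of them, by at most $a$, and \eqref{vertex} holds again. Lemma~\ref{lem:flow} applies.

For $a=1$ we use the following flows. The triples are listed along the period $\mathsf w\mathsf w'$, and the triple in position $t$ gives the flows from $T_{t-1},T_{t+1},T_{t+2}$ to $R_t$.
\[
\begin{array}{c|ccccccccc}
r=1&110&110&121&101&001&100\\
r=2&121&101&011&110&010&011&101&100\\
r=3&100&110&110&110&121&100&011\\
r=4&100&110&121&110&011&010&110&011&101
\end{array}
\]
The sum at $R_t$ is $2+\Delta_t$. The sum at $T_t$ is the first digit in position $t+1$, plus the second in position $t-1$, plus the third in position $t-2$, and it is always $2$. Considering the cases $z_j=s_j$ and $z_j<s_j$ gives
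\[
z_iz_j\le f_e\,\mathbf 1\{z_j=s_j\}+\big(s_jz_i-\min\{f_e,z_i\}\big).
\]
At transmitter $j$ the first terms add up to $2\cdot\mathbf 1\{z_j=s_j\}=z_j(z_j+c_j-s_j)$, since $M=3$. At receiver $i$ the second terms add up to at most $z_i(z_i+c_i-s_i)$, provided that
\[
\sum_{e\ni i}\min\{f_e,z_i\}\ge z_i(\kappa_i+s_i-z_i).
\]
This is an equality for $z_i=0$ and, since all $f_e\le s_i$, for $z_i=s_i$. For $z_i=1$ and $s_i=2$, it asks for $\kappa_i+1$ nonzero digits in a triple with sum $2\kappa_i$, which the table provides.
\end{IEEEproof}

\subsubsection{Moving Antennas Between the Two Sides}

The hypothesis $N\le3\lceil M/2\rceil$ gives $L\le5M/2$ for even $M$ and $L<5(M+1)/2$ for odd $M$. Hence $M\ge2a$, and $M\ge2a+1$ if $r\ne0$.

If $r=0$, the nonnegative numbers $M-2a$ and $N-2a$ have sum $a$. Since $2z_iz_j\le z_i^2+z_j^2$ and $z_iz_j\le a\min\{z_i,z_j\}$, we get
\[
3z_iz_j\le z_j(z_j+M-2a)+z_i(z_i+N-2a).
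\]
Summing over the edges gives \eqref{H}.

Let $r\neq0$. The reversal of $x$ is a shift of $x$. Indeed, the cyclic list of gaps between ones ($r=1,2$) or between zeros ($r=3,4$) is $5^a6$, $(2,3)^a3$, $(2,3)^a2$ or $5^a4$, where exponents denote repetition, and each list is unchanged by reversal. A suitable map $v\mapsto v_0-v$ of the torus therefore exchanges transmitters and receivers while preserving the edges and the stream numbers. Keep $L$, the allocation and $z$ fixed, and let $M$ vary with $N=L-M$. The inequality in \eqref{H} holds at $M=2a+1$ by Lemma~\ref{lem:end}, and at $N=2a+1$ by this symmetry. It is affine in $M$, so it holds whenever $M,N\ge2a+1$. By Lemma~\ref{lem:rank}, this proves Theorem~\ref{thm:ach}.

\subsection{Converse (Proof of Theorem~\ref{thm:conv})}

By Lemma~\ref{lem:lin}, every scheme satisfies
\[
\iota=\sum_{v\in\cV}d_v(L-2d_v)-\sum_{uv\in\cE}d_ud_v\ge0 .
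\]
Following \cite{nmc2}, we collect the terms by triangles. For a triangle with stream numbers $d,d',d''$ and sum $\sigma$, put
\[
g=\tfrac32\sigma^2+\tfrac12(d^2+d'^2+d''^2)-L\sigma .
\]
Then
\begin{equation}\label{tri}
3\iota+\sum_{\text{triangles}}g=O(L^2\sqrt{|\cV|}).
\end{equation}
Let $G(\sigma)$ be the minimum of $g$ over integer triples with sum $\sigma$. It is attained when the entries differ by at most one. The least sum of squares has nondecreasing increments $2\lfloor\sigma/3\rfloor+1$, so the sequence $G$ is convex. Substitution gives
\[
\begin{array}{c|ccccc}
r&0&1&2&3&4\\ \hline
\sigma_0&3a&3a&3a+1&3a+1&3a+2\\
G(\sigma_0)&0&-3a&-a&-4a-1&-2a-1\\
G(\sigma_0+1)&5a+2&2a+1&4a+3&a+1&3a+3
\end{array}
\]
In each column, the line through the two values vanishes at $3F(L)$ and has slope $\lambda\ge L-1$. By convexity, $g\ge\lambda(\sigma-3F(L))$ on every triangle. Inserting this and $\iota\ge0$ in \eqref{tri} gives $\sum_v(d_v-F(L))\le O(L\sqrt{|\cV|})$, which is Theorem~\ref{thm:conv}.

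\section{Networks with Larger Antenna Ratios}\label{sec:asym}

Recall that $\tau=(3+\sqrt5)/2$. Let $q_{-1}=0$, $q_0=1$ and $q_{m+1}=3q_m-q_{m-1}$. We call the ratios
\[
\frac{4q_m-q_{m-1}}{q_m+q_{m-1}}=4,\ \frac{11}{4},\ \frac{29}{11},\ \frac{76}{29},\ \dots\qquad(m\ge0)
\]
\emph{exceptional}. They decrease to $\tau$.

\begin{thm}\label{thm:cone}
There is an absolute constant $C_0$ such that $D(M,N)=F(M+N)$ whenever $M\le N\le\tau M-C_0$. If $5$ divides $M+N$, the same equality holds whenever $M\le N\le\tau M$ or $N/M$ is exceptional.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\gamma\in(\tau,4)$ be non-exceptional. There is an $\epsilon>0$ such that $D(M,N)\le(\frac15-\epsilon)(M+N)$ whenever $|N/M-\gamma|\le\epsilon$.
\end{thm}

\begin{thm}\label{thm:far}
If $N\ge29M/8$ or $N=4M-1$, then $D(M,N)=\min\{M,N/4\}$.
\end{thm}

\begin{remark}
Consider the pairs with $1\le N/M\le\gamma$. If $\gamma<\tau$, the formula $D=F$ holds for all but finitely many of them. If $\gamma>\tau$, it fails for infinitely many.
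\end{remark}

\subsection{Achievability up to the Ratio $\tau$ (Proof of Theorem~\ref{thm:cone})}

We keep the allocation of Section~\ref{sec:alloc}. By Theorem~\ref{thm:conv}, it suffices to show that its periodic system is solvable. We transform this system until its two sides are comparable, and then apply a version of the flow test that tolerates small errors. Write $y^+=\max\{y,0\}$.

\begin{lemma}[Reflection]\label{lem:refl}
If some receiver has $\kappa_i>0$ and $\sum_{j\sim i}c_j<s_i$, the system is not solvable. Otherwise it is solvable if and only if the system on the same graph with
\[
(s_j',c_j')=(c_j,s_j),\qquad (s_i',c_i')=\Big(\kappa_i^+,\ \Big(\sum_{j\sim i}c_j-s_i\Big)^+\Big)
\]
is solvable.
\end{lemma}
\begin{IEEEproof}
For generic $B$, the kernel of the block row $[B_e]_{e\ni i}$ has dimension $\kappa_i^+$. Write a basis of it as a block column with blocks $C_e\in\CC^{s_j\times\kappa_i^+}$. Every block column of full column rank arises in this way. Right multiplication by it maps onto $\CC^{s_i\times\kappa_i^+}$, and its kernel consists of the matrices $Y_i[B_e]_{e\ni i}$. Hence the system is solvable if and only if
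\[
(X_j)_j\longmapsto\Big(\sum_{e=ij}A_eX_jC_e\Big)_i\in\bigoplus_i\CC^{s_i\times\kappa_i^+}
\]
is onto for generic $(A,C)$. If $\sum_{j\sim i} c_j<s_i$, the matrices $A_e$ at $i$ have a common nonzero left null vector. This proves the first assertion.

Otherwise transpose the map. The unknowns $X_j^{\rm T}$ have size $s_j\times c_j$, and the target at $i$ has size $\kappa_i^+\times s_i$. This is the map obtained by the same elimination from the primed system: receivers with $\kappa_i>0$ have $\kappa_i'=s_i$, and the others contribute nothing to either map.
\end{IEEEproof}

To \emph{reflect} a system means to pass to the primed system and then exchange the roles of the two sides.

\begin{lemma}\label{lem:robust}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $\theta,\theta'>0$ satisfy $2/3\le\theta'/\theta\le3/2$. Suppose that a $3$-regular system has a flow $f$ such that all the numbers
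\[
s_v/\theta,\qquad c_j/\theta',\qquad \kappa_i/\theta',\qquad 3f_e/(\theta\theta')
\]
lie in $[1-\epsilon_0,1+\epsilon_0]$. Then the system is solvable.
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:robust}. \end{IEEEproof}

\subsubsection{Iterating the Reflection}

Let $\cA$ be the adjacency operator of the graph on $\{T_t,R_t:t\in\ZZ\}$ in which $R_t$ is joined to $T_{t-1},T_{t+1},T_{t+2}$. Define periodic functions on this graph by $s^{(0)}(T_t)=s^{(0)}(R_t)=d_t$ and
\begin{gather*}
s^{(1)}(T_t)=M-d_t,\qquad s^{(1)}(R_t)=d_{t-1}+d_t+d_{t+1}+d_{t+2}-N,\\
s^{(m+1)}=\cA s^{(m)}-s^{(m-1)} .
\end{gather*}
Suppose that $s^{(0)},\dots,s^{(n+1)}$ are nonnegative. By Lemma~\ref{lem:refl} and induction, $n$ reflections lead to an equivalent system $S_n$. It has $s=s^{(n)}$ everywhere, $c=s^{(n+1)}$ on its transmitter side, and $\kappa=s^{(n+1)}$ on its receiver side. A flow for $S_n$ has sum $s^{(n)}s^{(n+1)}$ at every vertex.

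We compare $s^{(m)}$ with the constants
\begin{equation}\label{theta}
\theta_0=L/5,\qquad\theta_1=M-L/5,\qquad\theta_{m+1}=3\theta_m-\theta_{m-1}.
\end{equation}
Since $\theta_{m+1}=q_m\theta_1-q_{m-1}\theta_0$, this sequence contains a zero exactly when $N/M$ is exceptional. The ratio of consecutive terms evolves by $y\mapsto3-1/y$, whose fixed points are $1/\tau$ and $\tau$. If $M\le N<\tau M$, the ratio starts in $(1/\tau,3/2]$ and increases to $\tau$. In this case, let $n$ be the first index with $\theta_{n+1}/\theta_n\ge2/3$. Then
\[
2/3\le\theta_{n+1}/\theta_n\le3/2,\qquad \theta_0\ge\dots\ge\theta_n>0 .
\]

If $r=0$, then $s^{(m)}=\theta_m$. For $N<\tau M$, Lemma~\ref{lem:robust} applies to $S_n$ with the constant flow. For an exceptional ratio, we reach $\theta_{m+1}=0$ through positive terms, and one more reflection of $S_m$ gives a system without equations. As $\tau$ is irrational, this proves the second assertion of the theorem.

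\subsubsection{The Growth of the Errors}

Now let $r\ne0$ and $M\le N\le\tau M-C_0$. All implied constants below are absolute. Induction on $m$ gives
\[
\theta_0=q_m\theta_m-q_{m-1}\theta_{m+1},\qquad
3\theta_m\theta_{m+1}-\theta_m^2-\theta_{m+1}^2=\tfrac15(\tau M-N)(N-M/\tau).
\]
Take $m=n$. In the first identity, use $q_n\ge2q_{n-1}$ and $\theta_{n+1}\le\frac32\theta_n$. In the second, the left side is at most $\frac54\theta_n^2$, and $N-M/\tau\ge L/4$. We obtain
\begin{equation}\label{sizes}
q_n\theta_n\le L\le25\theta_n^2/C_0 .
\end{equation}
In particular $q_n\le25\theta_n/C_0$, and $q_n^2\le L$ once $C_0\ge25$.

Put $\cQ_{-1}=0$, $\cQ_0=I$ and $\cQ_{m+1}=\cA\cQ_m-\cQ_{m-1}$, so that
\begin{equation}\label{cheb}
s^{(m+1)}=\cQ_ms^{(1)}-\cQ_{m-1}s^{(0)} .
\end{equation}
The matrix $\cQ_m$ commutes with translation of the labels and has row sums $q_m$. Its entries are nonnegative. To see this, write $\cA=\Pi_1+\Pi_2+\Pi_3$, where the involutions $\Pi_k$ correspond to the three types of edges. The identity
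\[
\cQ_{m+1}-\Pi_1\cQ_m=\Pi_2(\cQ_m-\Pi_2\cQ_{m-1})+\Pi_3\cQ_m
\]
and its permutations show by induction that $\cQ_m\ge\Pi_k\cQ_{m-1}\ge0$ entrywise for each $k$.

Since $s^{(0)}=\theta_0+O(1)$ and $s^{(1)}=\theta_1+O(1)$, equation \eqref{cheb} now gives
\begin{equation}\label{close}
s^{(m)}=\theta_m+O(q_n)=\theta_m\big(1+O(1/C_0)\big),\qquad 0\le m\le n+1 .
\end{equation}
For large $C_0$ these functions are positive, so $S_n$ is defined. Moreover, $y=s^{(n)}s^{(n+1)}$ differs from $\bar y=\theta_n\theta_{n+1}$ by $O(L)$.

\subsubsection{Constructing the Flow}

Let $\xi^{(m)}$ be $s^{(m)}$ minus its mean over a period, taken separately on the two sides. These functions satisfy the same recursion. The sum of $d_t-F(L)$ over any interval is $O(1)$, because a full period contributes $0$ and a copy of $\mathsf w$ contributes $1/P$. By \eqref{cheb}, the sum of $\xi^{(m)}$ over any interval of labels, on either side, is $O(q_m)$.

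Define
\[
I^{(m)}_t=(s^{(m)}s^{(m+1)})(R_t)-(s^{(m)}s^{(m+1)})(T_t),
\]
and define $J^{(m)}_t$ in the same way from $\xi$. We claim that $I^{(n)}$ has sum zero over a period and sum $O(L)$ over every interval.

By the recursion, $I_t^{(m)}+I_t^{(m-1)}=(s^{(m)}\cA s^{(m)})(R_t)-(s^{(m)}\cA s^{(m)})(T_t)$. In a sum over a period, each edge appears once with each sign. Since $I^{(0)}=\Delta$ has sum zero over a period, so does $I^{(n)}$.

The same identity holds for $J$ and $\xi$. In a sum over an interval, all but at most eight edges cancel, so $J^{(m)}+J^{(m-1)}$ has interval sums $O(q_m^2)$. Also $J^{(0)}_t=O(1)$. On intervals of length at most $P$, the sums of $J^{(n)}$ are therefore $O(P+\sum_{m\le n}q_m^2)=O(L)$. Expanding the products shows that $I^{(n)}$ is the sum of $J^{(n)}$, a constant, and terms linear in $\xi^{(n)}$ and $\xi^{(n+1)}$. The linear terms have interval sums $O(\theta_nq_n)=O(L)$. Summing over a period shows that the constant is $O(L/P)$, and the claim follows.

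By the claim, there is a periodic sequence $\Gamma'_t=O(L)$ with $\Gamma'_t-\Gamma'_{t-1}=y(R_t)-y(T_{t+1})$. Set
\begin{align*}
f(T_{t-1},R_t)&=\bar y/3,\\
f(T_{t+1},R_t)&=y(T_{t+1})-2\bar y/3-\Gamma'_{t-1},\\
f(T_{t+2},R_t)&=\bar y/3+\Gamma'_t .
\end{align*}
The sum at each vertex is $y$, so $f$ is a flow for $S_n$. By \eqref{sizes},
\[
f_e=\bar y/3+O(L)=(\bar y/3)\big(1+O(1/C_0)\big).
\]
Together with \eqref{close}, this verifies the hypotheses of Lemma~\ref{lem:robust} when $C_0$ is large. Theorem~\ref{thm:cone} follows.

\subsection{Converse Beyond the Ratio $\tau$ (Proof of Theorem~\ref{thm:sharp})}

A scheme with almost $L/5$ DoFs must be almost uniform on most of the network. We show that reflection rules out even one large uniform region. Constants in this proof depend only on $\gamma$.

Let $\hat\theta_m$ be the value of $\theta_m/L$ in \eqref{theta} at $N/M=\gamma$. Then $0<\hat\theta_1/\hat\theta_0<1/\tau$, so the ratio of consecutive terms decreases until it is no longer positive. Since $\gamma$ is not exceptional, there is an $n\ge0$ with
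\[
\hat\theta_0,\dots,\hat\theta_{n+1}>0>\hat\theta_{n+2}.
\]
Fix a small $\eta>0$, assume $|N/M-\gamma|\le\eta$, and consider any scheme. Put $\delta_v=d_v-L/5$. Call a cell \emph{regular} if $|\delta_v|\le\eta L$ and it has exactly three earlier and three later neighbors.

Suppose that all cells within graph distance $n+2$ of some cell are regular. Reflect the system of the network $n$ times. By Lemma~\ref{lem:refl}, it stays solvable. Each reflection computes the new data at a vertex from the old data there and at its neighbors. Near the central cell, the data therefore follow \eqref{theta} up to $O(\eta L)$, and no positive part takes effect if $\eta$ is small. In the final system, the vertex of the central cell that acts as a receiver has
\[
\kappa_i=(\hat\theta_{n+1}+O(\eta))L>0,\qquad \sum_{j\sim i}c_j-s_i=(\hat\theta_{n+2}+O(\eta))L<0 .
\]
This contradicts Lemma~\ref{lem:refl}. Hence at least $\alpha_1|\cV|$ cells are not regular, for a constant $\alpha_1>0$.

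Let $n_1$ count the cells with $|\delta_v|>\eta L$, and let $n_2$ count those with at most two later neighbors. The mean number of later neighbors is at most three, so at most $3n_2$ cells have four or more. Thus
\begin{equation}\label{irr}
n_1+4n_2\ge\alpha_1|\cV|-O(\sqrt{|\cV|}).
\end{equation}
The kernel of $\Phi$ contains every $(0,Y)$ with $Y_iB_e=0$ on all edges, so $\iota\ge\sum_is_i(-\kappa_i)^+$. Among the $n_2$ cells, all but at most $7n_1$ have $|\delta|\le\eta L$ at the cell and at all its neighbors. For small $\eta$ we have $N>0.7L$, so the receiver of each such cell has $-\kappa_i\ge(0.1-3\eta)L$. Hence $\iota\ge\alpha_2L^2(n_2-7n_1)^+$ for a constant $\alpha_2>0$. Also $\sum_v\delta_v^2\ge\eta^2L^2n_1$. By \eqref{irr}, in a large network,
\[
\iota+\tfrac12\sum_v\delta_v^2\ge\alpha_3L^2|\cV|
\]
for a constant $\alpha_3>0$.

On a triangle, $g=L\sum\delta+\frac32(\sum\delta)^2+\frac12\sum\delta^2$, where the sums run over its three cells. So \eqref{tri} gives
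\[
L\sum_v\delta_v+\iota+\tfrac12\sum_v\delta_v^2\le O(L^2\sqrt{|\cV|}).
\]
Therefore $D(M,N)\le(\frac15-\alpha_3)L$, and we may take $\epsilon=\min\{\eta,\alpha_3\}$.

\subsection{Optimality of Receive Zero-Forcing (Proof of Theorem~\ref{thm:far})}

If $N\ge4M$, every cell can send $M$ streams under $\pi^*$, and no cell can send more. Let $k=4M-N>0$. With the labels of Section~\ref{sec:alloc}, take $d_t=\lfloor N(t+1)/4\rfloor-\lfloor Nt/4\rfloor\le M$. Any four consecutive terms have sum $N$, so each receiver can null its three interferers for arbitrary precoders. This achieves $N/4$.

For the converse, put $b_v=(M-d_v)/k$ and $y_v=\min\{1,b_v\}$. Since $N\ge3M$, the joint channel from three transmitters to one receiver is almost surely injective, and the joint channel from four has a kernel of dimension $k$. The interference at receiver $u$ occupies at most $N-d_u$ dimensions. For a set $J$ of later neighbors of $u$, this gives
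\begin{equation}\label{star}
b_u+\sum_{v\in J}b_v\ge\begin{cases}1,&|J|=3,\\ M/k,&|J|=4.\end{cases}
\end{equation}
We claim that every set $J$ of later neighbors of $u$ satisfies
\begin{equation}\label{charge}
\sum_{v\in J}y_v\ge(|J|-2)(1-y_u).
\end{equation}
This is clear if $y_u=1$ or $|J|\le2$. Adding a neighbor with $y_v=1$ preserves the inequality, so we may assume that $y=b<1$ on $J\cup\{u\}$. If $k=1$, these values of $b$ are all zero, and \eqref{star} forces $|J|\le2$. Otherwise $M/k\ge8/3$ by hypothesis. The case $|J|=3$ is \eqref{star}. For $4\le|J|\le6$, averaging \eqref{star} over the subsets of size four gives
\[
\sum_{v\in J}y_v\ge\frac{|J|}{4}\Big(\frac83-y_u\Big)\ge\frac{2|J|}{3}(1-y_u)\ge(|J|-2)(1-y_u).
\]

Let $m_u$ be the number of later neighbors of $u$, and sum \eqref{charge} over $u$, with $J$ the set of all these neighbors. Each $v$ occurs at most $6-m_v$ times on the left. Hence
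\[
4\sum_vy_v\ge\sum_u(m_u-2)=|\cV|-O(\sqrt{|\cV|}).
\]
Since $d_v\le M-ky_v$, we conclude that $D(M,N)\le M-k/4=N/4$.

\section{Conclusions}\label{sec:conc}

The one-shot linear DoFs of the omni-directional cellular uplink are now known exactly for all $M\times M$ links. In the ranges of Theorems~\ref{thm:ach} and \ref{thm:cone}, they depend only on the total number of antennas $M+N$. They are attained with the fixed order $\pi^*$ and a periodic allocation in which the stream numbers differ by at most one. Unlike the explicit constructions of \cite{nmc2}, our proofs in these ranges establish that the beamformers exist without giving a formula for them.

We have not determined $D(M,N)$ for every pair. Apart from the special cases noted above, the pairs with
\[
\max\{3\lceil M/2\rceil,\ \tau M-C_0\}<N<29M/8
\]
remain open. For two-antenna users these are $2\times5$ and $2\times6$. We have not computed $C_0$, and we do not know whether it can be taken to be zero. Beyond the ratio $\tau$, Theorem~\ref{thm:sharp} shows that the answer cannot come from the overall count of variables and equations.

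\appendices

\section{Proof of Lemma~\ref{lem:lin}}\label{app:lin}

Consider the cross channels together with the column spaces of the $V_v$ and the row spaces of the $U_v^{\rm H}$. The solutions of \eqref{zf} form a vector bundle over a product of Grassmannians, and hence a smooth irreducible variety. Grassmannians are projective, so the projection of this variety to the space of channels has Zariski closed image. The image is therefore the whole space or a null set. By Sard's theorem and the implicit function theorem, it is the whole space exactly when the differential is onto at some point.

After a change of basis at each transmitter and receiver, any point has the form
\[
V_j=\begin{bmatrix}I\\0\end{bmatrix},\qquad U_i^{\rm H}=\begin{bmatrix}I&0\end{bmatrix},\qquad H_e=\begin{bmatrix}0&A_e\\B_e&*\end{bmatrix},
\]
and every $(A,B)$ occurs. Perturb the zero blocks of $V_j$ and $U_i^{\rm H}$ by $X_j$ and $Y_i$. To first order, \eqref{zf} says that the upper left block of $H_e$ changes by $-(A_eX_j+Y_iB_e)$, and it leaves the other blocks free. So the differential is onto exactly when $\Phi$ is.

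\section{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

Delete the vertices with $s_v=0$, whose edges have $f_e=\bar f_e=0$. Consider an edge whose ends have $s$ and $s'$ streams and receive the shares $f$ and $\bar f$, where $f+\bar f=ss'$. For $m\ge2$, put $\chi_m=\min\{\binom m2,f,\bar f\}/(m(m-1))$. Put $\chi_1=1/2$; this value only multiplies zero below. We claim that for all integers $0\le z\le s$ and $0\le z'\le s'$,
\begin{equation}\label{edge}
zz'\le\frac{f}{s}\,z+\frac{\bar f}{s'}\,z'-\chi_s\,z(s-z)-\chi_{s'}\,z'(s'-z').
\end{equation}
Summing \eqref{edge} over the edges proves the lemma, because by \eqref{vertex} the terms at $v$ add up to at most $c_vz_v-z_v(s_v-z_v)$.

By symmetry, assume $s'\in\{s,s+1\}$. The difference of the two sides of \eqref{edge} is unchanged under $(z,z',f)\mapsto(s-z,s'-z',\bar f)$. It is continuous and piecewise linear in $f$, with corners only where $\min\{f,\bar f\}$ equals $\binom s2$ or $\binom{s'}2$. It therefore suffices to check four cases. We use
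\[
\binom z2+\binom{z'+1}2-zz'=\tfrac12(z'-z)(z'-z+1)\ge0 .
\]
\begin{itemize}
\item If $f=0$, the right side of \eqref{edge} is $sz'\ge zz'$.
\item If $s'=s$ and $f=\binom s2$, it is $\binom z2+\binom{z'+1}2$.
\item If $s'=s+1$ and $f=\binom{s+1}2$, it is $\binom{z+1}2+\binom{z'}2$.
\item If $s'=s+1$ and $f=\binom s2$, it is $\binom z2+\binom{z'+1}2+\frac{z'(s-z')}{s+1}$. The last term is nonnegative unless $z'=s+1$. In that case it is $-1$, while $\frac12(z'-z)(z'-z+1)\ge1$.
\end{itemize}

\section{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

We apply Lemma~\ref{lem:rank}. Let $k$ be admissible. Since every $\kappa_i$ is positive, the numbers $k_i'=\sum_{j\sim i}k_j-k_i$ are nonnegative. Moving the receiver terms to the left turns \eqref{rank} into
\[
\sum_i(s_i-k_i)(\kappa_i-k_i')\le\sum_j(s_j-k_j)(c_j-k_j)=\sum_{e=ij}f_e\Big(1-\frac{k_j}{s_j}\Big)\Big(1-\frac{k_j}{c_j}\Big).
\]
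It is enough to show, for each receiver $i$, that
\begin{equation}\label{local}
\Big(1-\frac{k_i}{s_i}\Big)\Big(1-\frac{k_i'}{\kappa_i}\Big)\le\sum_{j\sim i}\frac{f_{ij}}{s_i\kappa_i}\Big(1-\frac{k_j}{s_j}\Big)\Big(1-\frac{k_j}{c_j}\Big).
\end{equation}
The right side is nonnegative, so we may assume $k_i'\le\kappa_i$. Rescale the dimensions and ranks so that $\max\{\theta,\theta'\}=1$, and rescale the flow by the square of the same factor. Put $\mu=\min\{\theta,\theta'\}\in[2/3,1]$ and $K=\sum_{j\sim i}k_j=k_i+k_i'$. Then $K\le(1+\epsilon_0)(1+\mu)$.

By the inequality of arithmetic and geometric means, the left side of \eqref{local} is at most
\[
\Big(1-\frac{K}{2+2\epsilon_0}\Big)^2=\Big(1-\frac K2\Big)^2+O(\epsilon_0K).
\]
The three weights on the right have sum exactly $1$, and each is $1/3+O(\epsilon_0)$. So the right side equals
\[
\frac13\sum_{j\sim i}(1-k_j)\Big(1-\frac{k_j}\mu\Big)+O(\epsilon_0K),
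\]
which by convexity is at least $(1-K/3)(1-K/(3\mu))-O(\epsilon_0K)$. The right side minus the left side is therefore at least
\[
K\Big[\frac23-\frac1{3\mu}-K\Big(\frac14-\frac1{9\mu}\Big)-O(\epsilon_0)\Big]
\ge K\Big[\frac{19}{36}-\frac{2}{9\mu}-\frac\mu4-O(\epsilon_0)\Big].
\]
The function $\frac{19}{36}-\frac2{9\mu}-\frac\mu4$ is concave, with values $1/36$ at $\mu=2/3$ and $1/18$ at $\mu=1$. Hence \eqref{local} holds when $\epsilon_0$ is small enough.

\end{document}
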